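\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Id}{Id}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[Universal pointwise BPB domain spaces]{On universal domain spaces for the pointwise Bishop--Phelps--Bollob\'as property}
\author{Claude}
\date{Autonomous unpublished manuscript}

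\begin{abstract}
Dantas, Kadets, Kim, Lee and Mart\'{\i}n proved that a universal pointwise BPB domain space has modulus of convexity of some power type. We show that the power type is always $2$ and that, for every $p<2$, the space has an equivalent norm with modulus of smoothness of power type $p$. Neither exponent can be improved. In particular, we find Orlicz sequence spaces which are universal pointwise BPB domain spaces and are not isomorphic to a Hilbert space. It follows from our results that uniformly micro-semitransitive spaces, and hence micro-transitive ones, are isomorphic to Hilbert spaces. We also solve two problems of the same authors by giving, for $1<p<\infty$, $p\neq2$, an explicit space $Y_p$ such that $(L_p(\mu),Y_p)$ fails the pointwise BPB property whenever $\dim L_p(\mu)\geq 2$.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

All Banach spaces in this paper are over $\K=\R$ or $\K=\C$. The symbols $B_X$, $S_X$ and $\mathcal{L}(X,Y)$ stand for the closed unit ball of $X$, its unit sphere, and the space of bounded linear operators from $X$ to $Y$. Further notation, and the known results we rely on, are gathered in subsection \ref{sub:notation}.

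Acosta, Aron, Garc\'{\i}a and Maestre \cite{AAGM} started the study of the Bishop-Phelps-Bollob\'as theorem for operators. There, an operator and a point where it almost attains its norm are both perturbed so that the norm is attained. Dantas, Kim and Lee \cite{DKL} considered the variant in which only the operator may be changed.

\begin{definition}[\cite{DKKLM,DKL}]
The pair $(X,Y)$ has the \emph{pointwise BPB property} if to each $\eps>0$ there corresponds $\tilde\eta(\eps)>0$ with the following property: for all norm-one $T\in\mathcal{L}(X,Y)$ and $x\in S_X$ with $\|Tx\|>1-\tilde\eta(\eps)$, some $S\in\mathcal{L}(X,Y)$ satisfies
\[
\|S\|=\|Sx\|=1\qquad\text{and}\qquad\|S-T\|<\eps.
\]
If this holds for all Banach spaces $Y$, then $X$ is called a \emph{universal pointwise BPB domain space}.
\end{definition}

Hilbert spaces belong to this class \cite{DKL}. The main known restriction on it is due to Dantas, Kadets, Kim, Lee and Mart\'{\i}n \cite[Theorem 3.1]{DKKLM}: each of its members satisfies $\delta_X(\eps)\geq C\eps^q$ for some $C>0$ and some finite $q$. They obtained $q=2$ under the extra assumption that $X$ is isomorphic to a Hilbert space, with $C$ depending on the Banach-Mazur distance, and so excluded $L_p(\mu)$ for $p>2$. They asked what happens for $1<p<2$, and they asked for a concrete range space witnessing the failure for $p>2$ \cite[Problems 6.3 and 6.4]{DKKLM}.

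Later work connected the class with Mazur's rotation problem. A space $X$ is \emph{uniformly micro-semitransitive} \cite{CDKKLM} if for every $\eps>0$ there is $\delta>0$ such that, whenever $x,y\in S_X$ and $\|x-y\|<\delta$, some norm-one operator $R$ on $X$ satisfies $Rx=y$ and $\|R-\Id\|<\eps$. It is \emph{micro-transitive} if $R$ can be taken to be a surjective isometry. It is proved in \cite{CDKKLM} that uniformly micro-semitransitive spaces form a self-dual class of universal pointwise BPB domain spaces, so that the above estimate, with an unspecified $q$, applies to them and to their duals; see also \cite{BRP} and the survey \cite{CFR}. Non-Euclidean uniformly micro-semitransitive planes were found by F.~and J.~Cabello S\'anchez \cite{CC}. To the best of our knowledge, no bound on $q$ was available, and it was not known for either class whether its members must be isomorphic to Hilbert spaces.

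The paper is organized as follows. In section \ref{sec:main} we prove the main result: every universal pointwise BPB domain space has modulus of convexity of power type $2$ and, for each $p<2$, an equivalent norm with modulus of smoothness of power type $p$. We deduce that uniformly micro-semitransitive spaces are isomorphic to Hilbert spaces. Section \ref{sec:Lp} solves the two problems on $L_p(\mu)$. In section \ref{sec:orlicz} we construct universal pointwise BPB domain spaces which are not isomorphic to a Hilbert space. They show that $p=2$ cannot be reached in the main theorem and that the class is not self-dual. They also determine how fast the distance of $n$-dimensional subspaces to $\ell_2^n$ can grow within the class. Section \ref{sec:compact} extends the convexity estimate to the version of the property for compact operators, and the last section lists some questions.

\subsection{Notation and terminology}\label{sub:notation}
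The modulus of convexity of $X$ is
\[
\delta_X(\eps)=\inf\{1-\|x+y\|/2\colon x,y\in B_X,\ \|x-y\|\geq\eps\}.
\]
For $x\in S_X$, $h\in X$ and $t\geq0$, we put
\[
\Delta_x(h)=\frac{\|x+h\|+\|x-h\|}{2}-1,\qquad \rho(x,t)=\sup_{\|h\|\leq t}\Delta_x(h).
\]
The function $\Delta_x$ is even and convex, and $0\leq\Delta_x(h)\leq\|h\|$. The modulus of smoothness is $\rho_X(t)=\sup_{x\in S_X}\rho(x,t)$. For $1<p\leq2$, the norm is \emph{$p$-smooth} if $\rho_X(t)\leq Ct^p$ for some $C$ and all $t>0$ (equivalently, all small $t$). The space is \emph{$p$-smoothable} if it has an equivalent $p$-smooth norm. Both properties pass to smaller exponents.

A \emph{dyadic martingale} of length $n\geq0$ is a sequence $F=(F_j)_{j=0}^n$ of random vectors with $F_0=0$ whose differences have the form $dF_j=\epsilon_jk_j(\epsilon_1,\dots,\epsilon_{j-1})$, where the $\epsilon_j$ are independent symmetric signs. We use the following known facts.

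\begin{enumerate}
\item[(F1)] A universal pointwise BPB domain space $X$ is uniformly smooth \cite{DKL}, and a single function $\tilde\eta_X$ works for all the pairs $(X,Y)$ \cite[Corollary 2.8]{DKKLM}.
\item[(F2)] If $X$ is reflexive, the norm attaining operators are dense in $\mathcal{L}(X,Y)$ for every $Y$ \cite{Lin}.
\item[(F3)] A uniformly smooth space is $s$-smoothable for some $s>1$. In an $s$-smoothable space there is $C$ such that $\E\|F_n\|^s\leq C\sum_j\E\|dF_j\|^s$ for all dyadic martingales \cite{Pi}.
\item[(F4)] If $\delta_X(\eps)\geq C\eps^2$ for some $C>0$, then $X$ has cotype $2$ and the norm of $X^*$ is $2$-smooth. A $p$-smoothable space has type $p$ \cite[\S1.e]{LT}. A space with type $2$ and cotype $2$ is isomorphic to a Hilbert space \cite{Kw}.
\end{enumerate}

\section{Convexity and smoothness of universal pointwise BPB domain spaces}\label{sec:main}

This section is devoted to the following strengthening of \cite[Theorem 3.1 and Corollary 3.5]{DKKLM}.

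\begin{theorem}\label{thm:main}
Let $X$ be a universal pointwise BPB domain space.
\begin{enumerate}
\item[(a)] There is $C>0$, depending only on $\tilde\eta_X(1/4)$, such that
\[
\delta_X(\eps)\geq C\eps^2\qquad(0<\eps\leq2).
\]
\item[(b)] $X$ is $p$-smoothable for every $1<p<2$.
\end{enumerate}
\end{theorem}

By Nordlander's theorem \cite{No}, $\delta_X(\eps)=O(\eps^2)$ whenever $\dim X\geq2$, so the exponent in (a) is the best possible. Example \ref{ex:log} will show that (b) fails for $p=2$.

The proof rests on four lemmas, in all of which $X$ is a universal pointwise BPB domain space. Part (a) needs only the first one, which isolates a step from the proof of \cite[Theorem 3.1]{DKKLM}.

\begin{lemma}\label{lem:transfer}
For $0<\eps<1$, put $\eta(\eps)=\frac12\min\{\eps,\tilde\eta_X(\eps/2)\}$. Let $u$ be a norm on $X$ with $\|\cdot\|\leq u\leq(1+\eta(\eps))\|\cdot\|$, and let $x\in S_X$. Then there is $S\in\mathcal{L}(X,X)$ such that
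\[
\|S-\Id\|<\eps,\qquad u(Sx)=1,\qquad u(Sz)\leq\|z\|\quad(z\in X).
\]
In particular, $y=Sx$ satisfies $u(y+h)\leq\|x+S^{-1}h\|$ for all $h\in X$.
\end{lemma}

\begin{proof}
Let $I\colon X\longrightarrow(X,u)$ be the identity and $T=I/\|I\|$. Then $\|T-I\|=\|I\|-1\leq\eta(\eps)$ and $u(Tx)>1-\eta(\eps)$. By (F1), there is a norm-one $S\colon X\longrightarrow(X,u)$ with $u(Sx)=1$ and $\|S-T\|<\eps/2$. As $\|\cdot\|\leq u$, we get $\|S-\Id\|\leq\|S-I\|<\eps$.
\end{proof}

The second lemma is the key to (b). Without its error term, the inequality in it is an equality when $\Delta_x$ and $\Delta_y$ are replaced by $\|\cdot\|^2$, and it is false for small $d$ when they are replaced by $\|\cdot\|^p$ with $1<p<2$. This is related to the scalar fact that the best constant in the von Bahr-Esseen martingale inequality exceeds one for these $p$; see Pinelis \cite{Pin}.

\begin{lemma}\label{lem:twostep}
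For every $0<\eps<1$ there is $0<r<1$ with the following property. For every $x\in S_X$ there is $y\in S_X$ such that
\begin{equation}\label{eq:twostep}
(1+d)\Delta_y(h)+\Delta_y((1+d)h)\leq(2+d)\Delta_x(h)+\Delta_x(dh)+\frac d2\Delta_x(2h)+\eps\rho(x,4\|h\|)
\end{equation}
whenever $\|h\|\leq r$ and $0<d\leq1$.
\end{lemma}

\begin{proof}
Put $\alpha=\eps/48$, $\eta=\eta(\alpha)$ and $r=\eta/8$. Fix $x\in S_X$ and $x^*\in S_{X^*}$ with $x^*(x)=1$, and let
\[
\phi(h)=\|x+h\|-1-\re x^*(h).
\]
This function is convex and non-negative, and $\phi(h)+\phi(-h)=2\Delta_x(h)$. If $\|h'-h\|\leq\beta\|h\|$ with $0<\beta\leq1$, then $h'=(1-\beta)h+\beta h''$ with $\|h''\|\leq2\|h\|$, and therefore
\begin{equation}\label{eq:robust}
\phi(h')\leq\phi(h)+2\beta\rho(x,2\|h\|).
\end{equation}
Write $c(h)=\sup\{\phi(h')\colon\|h'-h\|\leq3\alpha\|h\|\}$.

We first build the norm to which Lemma \ref{lem:transfer} will be applied. Let $\Xi$ consist of the finitely valued random vectors $\xi$ in $X$ with $\E\xi=0$ and $\|\xi\|\leq\eta/2$. For a norm $u$ with $\|\cdot\|\leq u\leq(1+\eta)\|\cdot\|$, define
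\[
Pu(z)=\sup_{\xi\in\Xi}\frac{\E\,u(z+x^*(z)\xi)}{1+\E\,c(\xi)}\qquad(z\in X).
\]
This is a supremum of seminorms, and
\[
u\leq Pu\leq(1+\eta)(1+\eta/2)\|\cdot\|\leq(1+2\eta)\|\cdot\|.
\]
As $P$ preserves order, the norms $u_0=\|\cdot\|$, $u_{n+1}=\frac12(\|\cdot\|+Pu_n)$ increase and stay below $(1+\eta)\|\cdot\|$. As $P$ commutes with increasing limits, their limit $u$ is a norm satisfying
\begin{equation}\label{eq:fixed}
2u=\|\cdot\|+Pu.
\end{equation}

Lemma \ref{lem:transfer}, applied to $\alpha$, $u$ and $x$, gives $S$ and $y=Sx$. Put $\lambda=x^*(y)$. Then $|\lambda-1|<\alpha$, so both $\|S^{-1}-\Id\|$ and $\|\lambda S^{-1}-\Id\|$ are at most $2\alpha/(1-\alpha)\leq3\alpha$. For $\xi\in\Xi$,
\[
\E\,u(y+\lambda\xi)\leq\E\|x+\lambda S^{-1}\xi\|=1+\E\,\phi(\lambda S^{-1}\xi)\leq1+\E\,c(\xi).
\]
Hence $Pu(y)\leq1$. Since $\|y\|\leq u(y)=1$, \eqref{eq:fixed} forces $\|y\|=1$.

Now fix $h$ and $d$ as in the statement, and write $\varrho=\rho(x,4\|h\|)$. By \eqref{eq:robust},
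\begin{equation}\label{eq:upper}
u(y+h)+u(y-h)\leq2+2\Delta_x(S^{-1}h)\leq2+2\Delta_x(h)+12\alpha\varrho.
\end{equation}
Let $\chi$ take the values $d$ and $-2$ with probabilities $\frac2{2+d}$ and $\frac d{2+d}$, so that $\E\chi=0$. Let $k\in\{h,-h\}$ and $\mu=x^*(y+k)$. Then $|\mu-1|\leq2\alpha$ and $|\mu^{-1}-1|\leq3\alpha$, so $\xi=\chi k/\mu$ belongs to $\Xi$. If $\|h'-\xi\|\leq3\alpha\|\xi\|$, then $\|h'-\chi k\|\leq8\alpha\|\chi k\|$. Thus \eqref{eq:robust} gives $c(\xi)\leq\phi(\chi k)+16\alpha\varrho$. We also have $\phi(\chi k)\leq2\varrho$ and $\|y+(1+\chi)k\|\leq1+\alpha$. Consequently,
\begin{align*}
Pu(y+k)&\geq\frac{\E\|y+(1+\chi)k\|}{1+\E\,c(\xi)}\geq\E\|y+(1+\chi)k\|-(1+\alpha)\E\,c(\xi)\\
&\geq\E\|y+(1+\chi)k\|-\E\,\phi(\chi k)-20\alpha\varrho.
\end{align*}
Insert this in \eqref{eq:fixed} at the point $y+k$, average over $k=\pm h$, and compare with \eqref{eq:upper}. As $\|y\|=1$, the result is
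\[
\Delta_y(h)+\E\,\Delta_y((1+\chi)h)\leq2\Delta_x(h)+\E\,\Delta_x(\chi h)+32\alpha\varrho.
\]
Multiplying by $(2+d)/2\leq3/2$ gives \eqref{eq:twostep}.
\end{proof}

By iterating the passage from $x$ to $y$, we reach points of the sphere with a better order of smoothness.

\begin{lemma}\label{lem:improve}
For every $1<p<2$ there is $\gamma>0$, with $1<p-2\gamma$ and $p+2\gamma<2$, for which the following holds. Suppose that $\sup_{t>0}\rho(x_0,t)/t^{p-\gamma}<\infty$ for some $x_0\in S_X$. Then there is $B>0$ such that for every $\tau>0$ some $x\in S_X$ satisfies
\[
\rho(x,t)\leq B(t^{p+\gamma}+\tau)\qquad(t>0).
\]
\end{lemma}

\begin{proof}
The strictly convex function $p\longmapsto2^{p-1}-p$ vanishes at $1$ and $2$, so $2^{p-1}<p$. Choose $0<d<1$ with $d^{p-1}<p-2^{p-1}$. Then $(1+d)^p\geq1+pd>1+d^p+2^{p-1}d$. We may therefore fix $\gamma>0$ so small that $1<p-2\gamma$, $p+2\gamma<2$ and
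\[
L_1:=(1+d)+(1+d)^{p-2\gamma}>L_2:=(2+d)+d^{p-2\gamma}+\frac d2\,2^{p+2\gamma}.
\]
Consider on $(0,\infty)$ the measure $\nu$ with density $s^{-p-1}\min\{s,1/s\}^{2\gamma}$. By a change of variable, for every measurable $G\geq0$ and $\lambda>0$,
\begin{equation}\label{eq:dilation}
\int G(\lambda s)\,d\nu(s)\quad\text{lies between}\quad\lambda^{p-2\gamma}\int G\,d\nu\quad\text{and}\quad\lambda^{p+2\gamma}\int G\,d\nu.
\end{equation}
Moreover, $\int s^{p-\gamma}\,d\nu=\int s^{p+\gamma}\,d\nu=\Gamma$, where $\Gamma=4/(3\gamma)$. For $x\in S_X$, define
\[
A(x,t)=\sup_{\|h\|=t}\int\Delta_x(sh)\,d\nu(s)\in[0,\infty].
\]
Since $\Delta_x(sh)$ is non-decreasing in $s>0$ and $\nu([1,\infty))\geq1/2$, we have $\rho(x,t)\leq2A(x,t)$.

Choose $0<\eps<1$ with $\theta:=(L_2+32\Gamma\eps)/L_1<1$. Take $r$ from Lemma \ref{lem:twostep}, and define $b$ by $(1-\theta)b=4\Gamma/(rL_1)$. We claim that \emph{if $a\geq0$, $x\in S_X$ and
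\[
A(x,t)\leq\psi(t):=at^{p-\gamma}+bt^{p+\gamma}\qquad(t>0),
\]
then the point $y$ of Lemma \ref{lem:twostep} satisfies $A(y,t)\leq\theta at^{p-\gamma}+bt^{p+\gamma}$ for all $t>0$.}

Indeed, when $\|h\|>r$, the left side of \eqref{eq:twostep} is at most $4\|h\|\leq\frac4r\|h\|^{p+\gamma}$. So \eqref{eq:twostep} holds for all $h\in X$ once $\frac4r\|h\|^{p+\gamma}$ is added to its right side. Apply this to $sh$, where $\|h\|=t$, and integrate with respect to $\nu$. Using \eqref{eq:dilation} and
\[
\int\rho(x,4st)\,d\nu(s)\leq2\Gamma\psi(4t)\leq32\Gamma\psi(t),
\]
we obtain
\[
L_1A(y,t)\leq(L_2+32\Gamma\eps)\psi(t)+\frac{4\Gamma}{r}\,t^{p+\gamma},
\]
which is the claim.

The hypothesis gives $A(x_0,t)\leq a_0t^{p-\gamma}$ for some $a_0$. By the claim, there are $x_n\in S_X$ with
\[
\rho(x_n,t)\leq2\theta^na_0t^{p-\gamma}+2bt^{p+\gamma}\leq2\theta^na_0(1+t^{p+\gamma})+2bt^{p+\gamma}.
\]
Take $B=2b+1$ and $x=x_n$ with $n$ large.
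\end{proof}

The last lemma turns this information on single points into a renorming of the whole space. Defining convex functions as suprema over martingales is an idea from Pisier's renorming theorem \cite{Pi}.

\begin{lemma}\label{lem:renorm}
Let $1<q<2$ and $B>0$. Suppose that for every $\tau>0$ there is $x\in S_X$ with $\rho(x,t)\leq B(t^q+\tau)$ for all $t>0$. Then $X$ is $q$-smoothable.
\end{lemma}

\begin{proof}
Put $\eta=\eta(1/4)$ and $K_0=16B/\eta$. For a dyadic martingale $F$ of length $n$ and $\tau\geq0$, write $\Sigma_\tau(F)=\sum_{j=1}^n(\E\|dF_j\|^q+\tau)$.

Fix $\tau>0$, the corresponding point $x$, and $x^*\in S_{X^*}$ with $x^*(x)=1$. Let $H=\ker x^*$. For $K>0$, define
\[
v_K(h)=\sup_F\bigl(\E\|h+F_n\|-K\Sigma_\tau(F)\bigr)\qquad(h\in H),
\]
where $F$ runs over the $H$-valued dyadic martingales of all lengths $n\geq0$. Apply (F3) with some $1<s\leq q$. As $t^s/(t^q+\tau)$ is bounded, there is $C_\tau$ with $\E\|F_n\|\leq C_\tau\Sigma_\tau(F)^{1/s}$ for all $F$. Hence $K\longmapsto v_K(0)$ is finite on $(0,\infty)$ and tends to $0$ at infinity. Being convex, it is continuous.

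We claim that \emph{$v_K(0)<1$ for all $K>K_0$.} Otherwise, $v_K(0)=1$ for some $K>K_0$. The function $v=v_K$ is convex, $1$-Lipschitz and invariant under multiplication of its argument by unimodular scalars. Thus $v(h)\geq v(0)=1$, and $n=0$ gives $v(h)\geq\|h\|$. It follows that every supporting affine function $\re h^*+b$ of $v$ has $\|h^*\|\leq1$, $0\leq b\leq1$ and $|h^*|+b\leq v$. Taking the supremum over all these pairs $(h^*,b)$, we set
\[
g(\lambda x+h)=\sup\bigl(|h^*(h)|+b|\lambda|\bigr)\qquad(\lambda\in\K,\ h\in H).
\]
Then $g$ is a seminorm on $X$, $g\leq3\|\cdot\|$, and $g(x+h)=v(h)$ for $h\in H$.

Apply Lemma \ref{lem:transfer} to $1/4$, $u=\|\cdot\|+\frac\eta3g$ and $x$. Write $y=Sx=\lambda(x+h_0)$ with $h_0\in H$. Then $|\lambda-1|<1/4$, $\|h_0\|<2/3$ and $\|\lambda S^{-1}\|\leq2$. For $k\in H$, the convexity of $\|\cdot\|$ gives
\begin{align*}
\frac{\eta|\lambda|}{3}\left(\frac{v(h_0+k)+v(h_0-k)}2-v(h_0)\right)&\leq\frac{u(y+\lambda k)+u(y-\lambda k)}2-u(y)\\
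&\leq\Delta_x(\lambda S^{-1}k)\leq4B(\|k\|^q+\tau).
\end{align*}
If $F$ has length $n\geq1$ and first step $\pm k$, conditioning on this step yields
\begin{align*}
\E\|h_0+F_n\|-K\Sigma_\tau(F)&\leq\frac{v(h_0+k)+v(h_0-k)}2-K(\|k\|^q+\tau)\\
&\leq v(h_0)-(K-K_0)\tau.
\end{align*}
For $n=0$, the left side is $\|h_0\|\leq v(h_0)-1/3$. These two bounds contradict the definition of $v(h_0)$, and the claim follows.

Thus $\E\|F_n\|\leq1+2K_0\Sigma_\tau(F)$ for $H$-valued $F$. If $F$ is $X$-valued, we apply this to $F-x^*(F)x$, whose differences have norm at most $2\|dF_j\|$. For the scalar part, the inequality $|a+b|^q+|a-b|^q\leq2|a|^q+2|b|^q$ gives
\[
\E|x^*(F_n)|\leq1+\E|x^*(F_n)|^q\leq1+\Sigma_0(F).
\]
Altogether, $\E\|F_n\|\leq2+K_1\Sigma_\tau(F)$ with $K_1=8K_0+1$. The point $x$ no longer appears, so we may let $\tau\to0$:
\[
\E\|F_n\|\leq2+K_1\Sigma_0(F)\qquad\text{for every $X$-valued dyadic martingale $F$.}
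\]

Finally, let $w(z)=\sup_F\bigl(\E\|z+F_n\|-K_1\Sigma_0(F)\bigr)$ for $z\in X$, the supremum being over these martingales. Then $w$ is convex, $1$-Lipschitz and invariant under unimodular scalars, and $\|z\|\leq w(z)\leq\|z\|+2$. Joining two martingales after a first step $\pm k$, with zero steps added to the shorter one, shows that
\begin{equation}\label{eq:w}
w(z+k)+w(z-k)\leq2w(z)+2K_1\|k\|^q.
\end{equation}
The Minkowski functional $N$ of $\{w\leq3\}$ is a norm with $\frac13\|\cdot\|\leq N\leq\|\cdot\|$. We check that it is $q$-smooth.

Let $N(z)=1$, so that $w(z)=3$, and let $f$ be a real-linear subgradient of $w$ at $z$. Then $\|f\|\leq1$ and $f(z)\geq w(z)-w(0)\geq1$. Given $\|k\|\leq1/2$, put $t=1+f(k)/f(z)$ and write $z+k=t(z+k')$. Then $f(k')=0$ and $\|k'\|\leq8\|k\|$. As $w(z-k')\geq3$, \eqref{eq:w} gives $w(z+k')\leq3+\beta$, where $\beta=2K_1\|k'\|^q$. By convexity and $w(0)\leq2$, we get $w\bigl((z+k')/(1+\beta)\bigr)\leq3$. Therefore
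\[
N(z+k)\leq t(1+\beta)\leq1+\frac{f(k)}{f(z)}+192K_1\|k\|^q.
\]
Adding the same inequality for $-k$ finishes the proof.
\end{proof}

With the lemmas at hand, the theorem follows quickly.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a). Let $\eta=\eta(1/4)$, $x\in S_X$ and $h\in X$, and choose $h^*\in S_{X^*}$ with $h^*(h)=\|h\|$. The argument below only needs $\|S-\Id\|<1/2$, so we may and do take $\eta=\eta(1/2)$ instead, which depends only on $\tilde\eta_X(1/4)$. Apply Lemma \ref{lem:transfer} to $1/2$, $x$ and the norm
\[
u(z)=\bigl(\|z\|^2+\eta|h^*(z)|^2\bigr)^{1/2}.
\]
The resulting operator satisfies $|h^*(Sh)|\geq\|h\|/2$. By the convexity of $\|\cdot\|^2$ and the parallelogram law in $\K$,
\begin{equation}\label{eq:2convex}
\begin{aligned}
\frac{\|x+h\|^2+\|x-h\|^2}2&\geq\frac{u(Sx+Sh)^2+u(Sx-Sh)^2}2\\
&\geq u(Sx)^2+\eta|h^*(Sh)|^2\geq\|x\|^2+\frac\eta4\|h\|^2.
\end{aligned}
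\end{equation}
By homogeneity, the first term dominates the last one for all $x,h\in X$. So, if $z_1,z_2\in B_X$ and $\|z_1-z_2\|\geq\eps$, then $\|(z_1+z_2)/2\|^2\leq1-\eta\eps^2/16$. Hence $\delta_X(\eps)\geq\eta\eps^2/32$.

(b). Let $p$ be the supremum of those $s\in(1,2]$ for which $X$ is $s$-smoothable. By (F1) and (F3), $p>1$. Suppose that $p<2$, and take $\gamma$ from Lemma \ref{lem:improve}. There is an equivalent $(p-\gamma)$-smooth norm $N$ on $X$. Since isomorphisms form an open set, (F2) provides a surjective norm-one isomorphism $U\colon(X,N)\longrightarrow X$ and a point $z$ with $N(z)=\|Uz\|=1$; this device goes back to \cite{Lin}. For $x_0=Uz$ we have $\|x_0\pm h\|\leq N(z\pm U^{-1}h)$, so $\rho(x_0,t)/t^{p-\gamma}$ is bounded. Lemmas \ref{lem:improve} and \ref{lem:renorm} now show that $X$ is $(p+\gamma)$-smoothable, contrary to the choice of $p$.
\end{proof}

In view of (F4), we get an obstruction which no renorming can remove.

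\begin{corollary}\label{cor:type}
A universal pointwise BPB domain space has cotype $2$ and type $p$ for every $p<2$. In particular, if $p\neq2$, no infinite-dimensional $L_p(\mu)$ space is isomorphic to a subspace of such a space.
\end{corollary}

The next consequence settles the isomorphic part of the question whether micro-transitive spaces are Hilbert spaces, which is recorded in \cite[\S1]{CFR}.

\begin{corollary}\label{cor:micro}
Every uniformly micro-semitransitive Banach space, and so every micro-transitive one, is isomorphic to a Hilbert space.
\end{corollary}

\begin{proof}
By the results of \cite{CDKKLM} quoted in the introduction, both $X$ and $X^*$ are universal pointwise BPB domain spaces. Theorem \ref{thm:main}(a) and (F4) show that $X=X^{**}$ has cotype $2$ and type $2$.
\end{proof}

\section{The $L_p(\mu)$ spaces}\label{sec:Lp}

Corollary \ref{cor:type} says nothing in finite dimensions, and it does not name a range space. The next result does both, and so answers Problems 6.3 and 6.4 of \cite{DKKLM}.

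\begin{theorem}\label{thm:Lp}
Let $1<p<\infty$, $p\neq2$. Put $u_n(z)=\|z\|_p+\frac1n|z_2|$ for $z=(z_1,z_2)\in\K^2$, and
\[
Y_p=\Bigl[\bigoplus_{n=1}^\infty(\K^2,u_n)\Bigr]_{c_0}.
\]
If $\dim L_p(\mu)\geq2$, then $(L_p(\mu),Y_p)$ fails the pointwise BPB property.
\end{theorem}

\begin{proof}
Suppose that the pair has the property. The property passes to one-complemented subspaces of the domain and, with a common function, to the summands of a $c_0$-sum in the range \cite[Proposition 2.1 and Corollary 2.6]{DKKLM}. So the pairs $(\ell_p^2,(\K^2,u_n))$ have it with a common function. Given $0<\eps<1/3$, the proof of Lemma \ref{lem:transfer} then provides $n$ and an operator $S$ on $\ell_p^2$ with $\|S-\Id\|<\eps$ such that $y=Se_1$ satisfies
\[
u_n(y)=1,\qquad u_n(y+h)\leq\|e_1+S^{-1}h\|_p\quad(h\in\K^2).
\]
A convex function which is touched from above by a differentiable one is differentiable at the point of contact, with the same derivative. So $u_n$ is differentiable at $y$, that is, $y_2\neq0$.

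For $z\neq0$, let $\phi_z(h)$ be $\|z+h\|_p$ minus its first-order Taylor polynomial at $h=0$. Subtracting the first-order terms in the inequality above, and using the convexity of $z\longmapsto|z_2|$, we get
\begin{equation}\label{eq:Lp}
\phi_y(h)\leq\phi_{e_1}(S^{-1}h)\qquad(h\in\K^2).
\end{equation}

Let $1<p<2$. If $\|k\|_p\leq1$, the concavity of $t^{p/2}$ gives $|1+k_1|^p\leq1+p\re k_1+|k_1|^p$, and then the concavity of $t^{1/p}$ gives $\phi_{e_1}(k)\leq\|k\|_p^p/p$. Take $h=-2y_2e_2$. We have $\|y+h\|_p=\|y\|_p\leq1$ and $\|S^{-1}h\|_p\leq2|y_2|/(1-\eps)\leq1$. So \eqref{eq:Lp} yields
\[
2|y_2|^p\leq\frac{2|y_2|^p}{\|y\|_p^{p-1}}=\phi_y(h)\leq\frac{2^p|y_2|^p}{p(1-\eps)^p}.
\]
Thus $p(1-\eps)^p\leq2^{p-1}$. This is false for small $\eps$, since $2^{p-1}<p$.

Let $p>2$. Both coordinates of $y$ are non-zero, so $\|\cdot\|_p^p$ has a positive definite real Hessian at $y$. Hence the second derivative of $\|\cdot\|_p$ at $y$ is positive in every direction outside $\R y$, and in particular in the direction $Se_2$. But \eqref{eq:Lp} gives $\phi_y(tSe_2)\leq|t|^p/p=o(t^2)$, a contradiction.
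\end{proof}

\section{Non-Hilbertian universal pointwise BPB domain spaces}\label{sec:orlicz}

Our purpose here is to show that Theorem \ref{thm:main}(b) is sharp. Throughout the section, $\omega\colon(0,\infty)\longrightarrow(0,\infty)$ is a $C^1$ function such that $\vartheta(t)=-t\omega'(t)/\omega(t)$ satisfies
\begin{equation}\label{eq:omega}
0\leq\vartheta(t)\leq\frac12\quad(t>0),\qquad\lim_{t\to0}\vartheta(t)=0.
\end{equation}
Put $M(t)=\int_0^ts\,\omega(s)\,ds$. The Orlicz space $\ell_M$ consists of the scalar sequences $z$ with $m(z)=\sum_iM(|z_i|)<\infty$. It carries the Luxemburg norm, whose unit ball is $\{m\leq1\}$.

\begin{theorem}\label{thm:orlicz}
If $\omega$ satisfies \eqref{eq:omega}, then $X=\ell_M$ is a universal pointwise BPB domain space.
\end{theorem}

For uniformly micro-semitransitive spaces, one makes the operator attain its norm at a point $y$ near $x$, and then composes with a contraction taking $x$ to $y$ \cite{CDKKLM}. When $\omega$ is unbounded, such a contraction need not exist, as the sphere may be much more curved at $y$ than at $x$. We shall therefore look for $y$ on the boundary of a smaller ball, which depends on $x$ and still passes through $x$.

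We start with some elementary estimates. By \eqref{eq:omega}, for $0<\lambda\leq1$,
\begin{equation}\label{eq:slow}
1\leq\frac{\omega(\lambda t)}{\omega(t)}\leq\lambda^{-1/2}\quad(t>0),\qquad\lim_{t\to0}\frac{\omega(\lambda t)}{\omega(t)}=1.
\end{equation}
The function $M$ is convex, $M(t)\leq t^2\omega(t)\leq2M(t)$, and $\lambda^2M(t)\leq M(\lambda t)\leq\lambda^{3/2}M(t)$. Hence $m(z)$ always lies between $\|z\|^{3/2}$ and $\|z\|^2$.

For $b\geq0$, let
\[
\omega_b(t)=\omega(\max\{t,b\}),\qquad M_b(t)=M(b)+\int_b^ts\,\omega_b(s)\,ds.
\]
Then $M_0=M$, $M_b=M$ on $[b,\infty)$, and $M\leq M_b\leq M+M_b(0)\leq M+\frac12M(b)$. We regard $M_b$ as a function on $\K$ by setting $M_b(\beta)=M_b(|\beta|)$. It is convex and $C^1$, with gradient $\omega_b(|\beta|)\beta$, read as $0$ at $\beta=0$. Where $|\beta|\notin\{0,b\}$ it is $C^2$, and the eigenvalues of its real Hessian lie between $(1-\vartheta(|\beta|))\omega_b(|\beta|)$ and $\omega_b(|\beta|)$. Put
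\[
D_b(\beta,h)=M_b(\beta+h)-M_b(\beta)-\omega_b(|\beta|)\re(\bar\beta h)\geq0\qquad(\beta,h\in\K).
\]
For $h\neq0$, the function $s\longmapsto M_b(\beta+sh)$ is convex, $C^1$, and $C^2$ off a finite set. So Taylor's formula with integral remainder applies, and it gives
\begin{align}
D_b(\beta,h)&\leq|h|^2\int_0^1(1-s)\,\omega_b(|\beta+sh|)\,ds,\label{eq:Dup}\\
D_0(\alpha,h)&\geq\frac12\Bigl(1-\sup_{(0,r]}\vartheta\Bigr)\omega(r)|h|^2,\qquad\text{where }r=|\alpha|+|h|.\label{eq:Dlow}
\end{align}
If $s_0$ minimizes $|\beta+sh|$ on $[0,1]$, then
\begin{equation}\label{eq:s0}
|\beta+sh|\geq|h|\,|s-s_0|\qquad(0\leq s\leq1).
\end{equation}
Together with \eqref{eq:slow} and \eqref{eq:Dup}, this shows that
\begin{equation}\label{eq:D8}
D_b(\beta,h)\leq4|h|^2\omega(|h|)\leq8M(h).
\end{equation}

Three lemmas precede the proof of the theorem. The first one is the only place where the limit in \eqref{eq:omega} is used.

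\begin{lemma}\label{lem:scalar}
Given $\theta,L>0$, there is $a>0$ such that
\[
D_b(\beta,h)\leq(1+\theta)D_0(\alpha,h)
\]
whenever $|\alpha|,|h|\leq L$, $|\beta-\alpha|\leq a/2$ and $b=\min\{|\alpha|,a\}$.
\end{lemma}

\begin{proof}
Otherwise, there are counterexamples $\alpha_n,\beta_n,h_n,b_n$ for $a_n=1/n$, with $h_n\neq0$. We may assume that $\alpha_n\to\alpha_\infty$ and $h_n\to h_\infty$. Then $\beta_n\to\alpha_\infty$ and $b_n\to0$. We reach a contradiction by showing that the ratio $D_{b_n}(\beta_n,h_n)/D_0(\alpha_n,h_n)$ has upper limit at most $1$.

If $h_\infty\neq0$, both terms tend to $D_0(\alpha_\infty,h_\infty)>0$, because $M_{b_n}$ and its gradient converge uniformly to $M$ and its gradient. If $h_\infty=0$ and $\alpha_\infty\neq0$, then for large $n$ we have $M_{b_n}=M$ on a fixed neighbourhood of $\alpha_\infty$. The Hessian of $M$ is continuous and positive definite there, so the ratio tends to $1$.

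In the remaining case, $r_n=|\alpha_n|+|h_n|\to0$. We drop the index $n$ and check that
\[
\max\{|\beta+sh|,b\}\geq\frac r5\,|s-s_0|\qquad(0\leq s\leq1).
\]
If $|h|\geq|\alpha|/4$, this follows from \eqref{eq:s0}. If $|h|<|\alpha|/4$, then $r/5<|\alpha|/4$, and either $|\alpha|\leq a$ and $b=|\alpha|$, or $|\alpha|>a$ and $|\beta+sh|\geq|\alpha|/4$. So the inequality holds in every case. Now \eqref{eq:Dup} gives
\[
\frac{D_b(\beta,h)}{\omega(r)|h|^2}\leq\frac12+2\int_0^1\left(\frac{\omega(rs/5)}{\omega(r)}-1\right)ds.
\]
The integral tends to $0$ by \eqref{eq:slow} and dominated convergence. It remains to compare with \eqref{eq:Dlow}.
\end{proof}

Next, let $b=(b_i)$ be a non-negative sequence with $m(b)\leq1$, and define on $X$
\[
m_b(z)=\sum_iM_{b_i}(z_i),\qquad\D_b(y,k)=\sum_iD_{b_i}(y_i,k_i),\qquad f_{b,y}(k)=\sum_i\omega_{b_i}(|y_i|)\bar y_ik_i.
\]
We have $m\leq m_b\leq m+\frac12$ and, by \eqref{eq:D8}, $0\leq\D_b(y,k)\leq8m(k)$. It follows that the last series converges, that $f_{b,y}\in X^*$, and that
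\begin{equation}\label{eq:expand}
m_b(y+k)=m_b(y)+\re f_{b,y}(k)+\D_b(y,k).
\end{equation}
Let $\|\cdot\|_b$ be the norm with unit ball $\{m_b\leq1\}$. Then $\|\cdot\|\leq\|\cdot\|_b\leq2\|\cdot\|$, and $\|y\|_b=1$ exactly when $m_b(y)=1$.

\begin{lemma}\label{lem:modular}
With this notation:
\begin{enumerate}
\item[(a)] $\D_0(x,k)\geq\|k\|^2/16$ whenever $\|x\|\leq1$ and $\|k\|\leq2$. In particular, $X$ is uniformly convex.
\item[(b)] $\D_b(y,\sigma y)\leq\frac12|\sigma|^2f_{b,y}(y)$ for all $y\in X$ and $\sigma\in\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). Assume $k\neq0$, and put $v=k/\|k\|$ and $I=\{i\colon|x_i|<2|v_i|\}$. Outside $I$ we have $M(v_i)\leq M(x_i)/2$, so $\sum_{i\in I}M(v_i)\geq1/2$. By \eqref{eq:Dlow} and \eqref{eq:slow},
\[
\D_0(x,k)\geq\frac{\|k\|^2}4\sum_{i\in I}|v_i|^2\omega(4|v_i|)\geq\frac{\|k\|^2}8\sum_{i\in I}M(v_i)\geq\frac{\|k\|^2}{16}.
\]
If $x\pm k\in B_X$, then \eqref{eq:expand} gives $\|x\|^2\leq m(x)\leq1-\|k\|^2/16$.

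(b). The function $t\longmapsto M_{b_i}(\sqrt t)$ has the non-increasing derivative $\frac12\omega_{b_i}(\sqrt t)$, so it is concave. Hence $D_{b_i}(\beta,h)\leq\frac12\omega_{b_i}(|\beta|)|h|^2$ for $\beta\neq0$. Take $\beta=y_i$ and $h=\sigma y_i$, and sum over the support of $y$.
\end{proof}

The third lemma supplies the contraction. It moves $x$ to $y$ and slightly shrinks the tangent directions; compare the treatment of planes in \cite{CC}.

\begin{lemma}\label{lem:contraction}
For every $0<\eps<1$ there are $a>0$ and $0<\delta<1$ with the following property. Let $x\in S_X$ and $b_i=\min\{|x_i|,a\}$. If $\|y\|_b=1$ and $\|y-x\|<\delta$, then there is $R\in\mathcal{L}(X,X)$ such that
\[
Rx=y,\qquad\|R-\Id\|\leq3\eps,\qquad\|Rz\|_b\leq\|z\|\quad(z\in X).
\]
\end{lemma}

\begin{proof}
Let $t_1=M^{-1}(1)$, so that $|z_i|\leq t_1\|z\|$ for $z\in X$. Take $a$ from Lemma \ref{lem:scalar} for $\theta=\eps/4$ and $L=4t_1$. If $\delta\leq a/(2t_1)$, then
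\begin{equation}\label{eq:compare}
\D_b(y,k)\leq(1+\eps/4)\D_0(x,k)\qquad(\|k\|\leq4).
\end{equation}
Below, $o(1)$ denotes a quantity bounded in modulus by a function of $\eps$ and $\delta$ alone which tends to $0$ with $\delta$.

Put $f=f_{0,x}$, $g=f_{b,y}$, $\kappa=f(x)\in[1,2]$ and $\kappa'=g(y)$. Since
\[
m_b(y+k)\geq m(y+k)\geq1+\re f(y-x+k),
\]
and since \eqref{eq:expand} shows that $\re f\leq\kappa$ on $B_X$, we have $\re(f-g)(k)\leq8\|k\|^{3/2}+2\delta$ for $\|k\|\leq1$. Taking $\|k\|=\delta^{2/3}$, we get $\|f-g\|\leq10\delta^{1/3}$. Therefore $\kappa'=\kappa+o(1)$, and the functionals $x^*=f/\kappa$ and $y^*=g/\kappa'$ satisfy
\[
\|x^*\|=x^*(x)=y^*(y)=1,\qquad\|x^*-y^*\|=o(1).
\]
Define
\[
R(\lambda x+h)=\lambda y+(1-\eps)\bigl(h-y^*(h)y\bigr)\qquad(\lambda\in\K,\ h\in\ker x^*).
\]
Then $Rx=y$ and $\|R-\Id\|\leq2\eps+o(1)$.

It remains to prove that $m_b(Rz)\leq1$ for $z\in S_X$. After multiplying by a unimodular scalar, we may write $z=(1-s)x+h$ with $0\leq s\leq1$ and $h\in\ker x^*$. Put $k=z-x$. As $m(z)=m(x)$, \eqref{eq:expand} gives $\D_0(x,k)=\kappa s$. By Lemma \ref{lem:modular}(a), $\|k\|^2\leq32s$, and so $\|h\|\leq7\sqrt s$. The vector $k'=Rz-y$ satisfies $g(k')=-\kappa's$ and
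\[
k'=(1-\eps)\bigl(k+s(x-y)\bigr)+\eps\sigma y,\qquad\text{where }\sigma=-s-\frac{1-\eps}{\eps}\,y^*(h).
\]
Since $y^*(h)=(y^*-x^*)(h)$, we have $|\sigma|\leq(1+o(1))\sqrt s$.

The function $\D_0(x,\cdot)$ is convex and lies between $0$ and $8m$, so it is Lipschitz on $4B_X$ with an absolute constant. Hence $\D_0(x,k+s(x-y))\leq(\kappa+o(1))s$. Using the convexity of $\D_b(y,\cdot)$, \eqref{eq:compare} and Lemma \ref{lem:modular}(b), we obtain
\[
\D_b(y,k')\leq\Bigl((1-\eps)\Bigl(1+\frac\eps4\Bigr)+\frac\eps2+o(1)\Bigr)\kappa s\leq\Bigl(1-\frac\eps4+o(1)\Bigr)\kappa s.
\]
If $\delta$ is small enough, independently of $x$, $y$ and $z$, this is at most $\kappa's$. Then \eqref{eq:expand} gives $m_b(Rz)=1-\kappa's+\D_b(y,k')\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orlicz}]
Fix $0<\eps<1$, take $a$ and $\delta$ from Lemma \ref{lem:contraction}, and put $\eta=\eps\,\delta_X(\delta)/3$. By Lemma \ref{lem:modular}(a), $0<\eta\leq\eps/3$. Let $Y$ be a Banach space, and let $T\in\mathcal{L}(X,Y)$ and $x\in S_X$ satisfy $\|T\|=1$ and $\|Tx\|>1-\eta$.

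Set $b_i=\min\{|x_i|,a\}$ and $X_b=(X,\|\cdot\|_b)$. As $b_i\leq|x_i|$, we have $m_b(x)=m(x)$, that is, $\|x\|_b=1$. Choose $x^*\in S_{X^*}$ with $x^*(x)=1$, and let
\[
T_1z=Tz+\eps x^*(z)\frac{Tx}{\|Tx\|}.
\]
The space $X_b$ is reflexive. By (F2), there is $T_2$, at distance less than $\eta$ from $T_1$ in $\mathcal{L}(X_b,Y)$, which attains its norm $N$ at some $y$ with $\|y\|_b=1$. We may assume that $x^*(y)\geq0$. Since $\|y\|\leq1$,
\[
1+\eps-2\eta<\|T_2x\|\leq N=\|T_2y\|\leq1+\eps x^*(y)+\eta.
\]
Thus $1\leq N\leq1+2\eps$ and $x^*(y)>1-\delta_X(\delta)$. The last inequality implies $\|y-x\|<\delta$.

Take $R$ from Lemma \ref{lem:contraction} and put $S=T_2R/N$. Then $\|S\|=\|Sx\|=1$. For $z\in B_X$ we have $\|Rz\|\leq\|Rz\|_b\leq1$, and so
\begin{align*}
\|Sz-Tz\|&\leq\|Sz-T_2Rz\|+\|(T_2-T)Rz\|+\|T(Rz-z)\|\\
&\leq2\eps+(\eta+\eps)+3\eps.
\end{align*}
Hence $\|S-T\|<7\eps$.
\end{proof}

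To see how far these spaces are from being Hilbertian, put $t_n=M^{-1}(1/n)$. As $t_n^2\omega(t_n)\leq2/n$, every choice of signs gives
\begin{equation}\label{eq:signs}
\Bigl\|\sum_{i=1}^n\pm e_i\Bigr\|=\frac1{t_n}\geq\sqrt{\frac{n\,\omega(t_n)}2}.
\end{equation}

\begin{example}\label{ex:log}
{\slshape Let $\omega(t)=2+\log(1+1/t)$. Then $\ell_M$ is a universal pointwise BPB domain space without type $2$. So it is not $2$-smoothable, not isomorphic to a Hilbert space and not uniformly micro-semitransitive. Its dual is not isomorphic to a universal pointwise BPB domain space.}
\end{example}

\begin{proof}
Condition \eqref{eq:omega} holds because $-t\omega'(t)=1/(1+t)$. Since $\omega(t_n)\to\infty$, \eqref{eq:signs} excludes type $2$. The other assertions follow from (F4), Corollary \ref{cor:micro} and Theorem \ref{thm:main}(a).
\end{proof}

Theorems \ref{thm:main} and \ref{thm:orlicz} match in a stronger sense. Write $d_n(X)$ for the supremum of the Banach-Mazur distances $d(E,\ell_2^n)$ over the $n$-dimensional subspaces $E$ of $X$.

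\begin{corollary}
For a sequence of numbers $c_n\geq1$, the following are equivalent:
\begin{enumerate}
\item[(i)] $d_n(X)/c_n\to\infty$ for some infinite-dimensional universal pointwise BPB domain space $X$;
\item[(ii)] $\log c_n/\log n\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
A space of type $p$ and cotype $q$ satisfies $d_n(X)=O(n^{2(1/p-1/q)})$ \cite{FLM}. So (i) implies (ii) by Corollary \ref{cor:type}.

Assume (ii), and put $s_n=\frac13\log n$. Choose a continuous non-increasing function $g\colon\R\longrightarrow(0,1/2]$, tending to $0$ at $+\infty$, such that $s_ng(s_n)\geq2\log c_n+\sqrt{s_n}$ for large $n$. Then
\[
\omega(t)=\exp\int_0^{\log(1/t)}g(s)\,ds
\]
satisfies \eqref{eq:omega}. For large $n$ we have $t_n\leq n^{-1/3}$, and hence $\omega(t_n)\geq c_n^2\exp\sqrt{s_n}$. By \eqref{eq:signs} and the parallelogram law, $d_n(\ell_M)\geq\|e_1\|^{-1}\sqrt{\omega(t_n)/2}$. Now (i) follows from Theorem \ref{thm:orlicz}.
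\end{proof}

\section{The case of compact operators}\label{sec:compact}

If both $T$ and $S$ are required to be compact in the definition, one obtains the \emph{universal pointwise BPB domain spaces for compact operators} of \cite[\S5]{DKKLM}. The proof of Theorem \ref{thm:main}(a) perturbs the norm in a single direction, so it can be run with operators of rank at most two.

\begin{proposition}
If $X$ is a universal pointwise BPB domain space for compact operators, then $\delta_X(\eps)\geq C\eps^2$ for some $C>0$ and all $0<\eps\leq2$.
\end{proposition}

\begin{proof}
By \cite[Proposition 5.2(f)]{DKKLM}, a single function $\tilde\eta$ works for all range spaces. Let $\eta=\frac12\min\{1/2,\tilde\eta(1/4)\}$. Given $x\in S_X$ and $h\in X$, choose $x^*,h^*\in S_{X^*}$ with $x^*(x)=1$ and $h^*(h)=\|h\|$. Let $Q$ be the quotient map onto $Y=X/(\ker x^*\cap\ker h^*)$. Then $\|Qx\|=1$, and $h^*$ induces a norm-one functional on $Y$, still denoted by $h^*$.

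Renorm $Y$ by $u(y)=(\|y\|^2+\eta|h^*(y)|^2)^{1/2}$. Arguing as in Lemma \ref{lem:transfer}, with $Q$ in place of $I$, we get a norm-one operator $S\colon X\longrightarrow(Y,u)$ with $u(Sx)=1$ and $\|S-Q\|<1/2$. Then $|h^*(Sh)|\geq\|h\|/2$, so \eqref{eq:2convex} holds, and again $\delta_X(\eps)\geq\eta\eps^2/32$.
\end{proof}

\section{Some open problems}

We have not been able to decide whether the conditions of Theorem \ref{thm:main} describe the class up to isomorphism.

\begin{problem}
Suppose that $X$ has modulus of convexity of power type $2$ and is $p$-smoothable for every $p<2$. Is $X$ isomorphic to a universal pointwise BPB domain space?
\end{problem}

Lemmas \ref{lem:twostep} and \ref{lem:renorm} use perturbations of the identity, so their proofs do not apply to compact operators.

\begin{problem}
Does Theorem \ref{thm:main}(b) hold for universal pointwise BPB domain spaces for compact operators?
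\end{problem}

After Corollary \ref{cor:micro}, only the isometric part of the question on micro-transitivity is left.

\begin{problem}
Is every equivalent micro-transitive norm on a Hilbert space induced by an inner product?
\end{problem}

\end{document}
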